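\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mc}{\tilde{\mathfrak{m}}_c}
\newcommand{\n}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

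\title[Non-vanishing of $p$-adic multiple $L$-values]
{Non-vanishing of almost all special values of $p$-adic multiple $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $p$-adic multiple $L$-functions of Furusho, Komori, Matsumoto and Tsumura are non-zero at almost all tuples of positive integers of large weight. This holds for every prime $p$, under an explicit congruence condition on their parameter $c$. For $c=2$, any fixed polynomial relation between special values with a common tail fails for almost all tails.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

An \emph{index} is a tuple $\n=(n_i)_r=(n_1,\ldots,n_r)$ of positive integers. Its depth is $r$ and its weight is $n_1+\cdots+n_r$. The multiple zeta value $\sum_{0<m_1<\cdots<m_r}m_1^{-n_1}\cdots m_r^{-n_r}$ ($n_r\geqslant2$) is non-zero because its terms are positive. No such argument is available for its $p$-adic analogues. We study their non-vanishing in the case of the $p$-adic multiple $L$-functions $L_{p,r}$ of Furusho, Komori, Matsumoto and Tsumura \cite{FKMT}. These depend on an integer $c\geqslant2$ prime to $p$ (cf.\ Definition \ref{def L}); their construction for $r=c=2$ goes back to \cite{KMT}. We write
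\[
L(\n):=L_{p,r}\big((n_i)_r;(\omega^{-n_i})_r;(1)_r;c\big)\in\Zp .
\]
These numbers are expressed by $p$-adic twisted multiple star polylogarithms in \cite{FKMT}. Furusho and Jarossay \cite{FJ} expanded them in series of cyclotomic multiple harmonic values, and Fan \cite{Fa} computed the coefficients of these series. None of these formulas tells whether $L(\n)$ vanishes.

In depth one we have $L(n)=(c^{1-n}-1)L_p(n;\omega^{1-n})$ for $n\geqslant2$, where $L_p$ is the Kubota--Leopoldt function. This is zero for even $n$. It is conjectured to be non-zero for odd $n$, which is known for regular $p$ (see \cite{F,J}). Recent work of Matsusaka \cite{M} and Bachmann \cite{B} gives the case $n=3$ for infinitely many $p$, and Lai and Sprang \cite{LS} showed that many of the odd values are irrational. In higher depth, the closest result known to us is due to Jarossay \cite{J}, who proved that certain infinite families of $p$-adic cyclotomic multiple zeta values contain a non-zero member.

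Let $I_k$ be the set of the $2^{k-1}$ indices of weight $k$, of any depth. We say that a property holds for \emph{almost all} indices if the proportion of elements of $I_k$ which have it tends to $1$ when $k\to\infty$. We need a condition on $c$ modulo $p^2$, which we call \emph{admissibility} (cf.\ Definition \ref{def adm}). It holds for $c=2$ when $p$ is odd, and for $c\equiv3\bmod4$ when $p=2$. For $p\geqslant5$ it holds in all but $2p-3$ of the $p(p-1)$ invertible classes modulo $p^2$.

\begin{Theorem}\label{thm1}
Let $p$ be a prime and let $c$ be admissible. Then $L(\n)\neq0$ for almost all indices $\n$. More precisely, for every $\varepsilon>0$ there is an integer $N$ such that, for all large $k$ and all $a\in\Zp$,
\[
\#\{\n\in I_k\mid L(\n)\equiv a \bmod p^N\}\leqslant\varepsilon\cdot\#I_k .
\]
\end{Theorem}

For $c=2$ we obtain the optimal dependence on $N$, for several values at a time. We write $(\uu,\n)$ for the concatenation of two indices.

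\begin{Theorem}\label{thm2}
Let $p$ be odd and $c=2$. Let $\uu_1,\ldots,\uu_d$ be distinct indices, one of which may be empty. There is a constant $C$ such that, for every $N$, for all $k$ large enough in terms of $N$, and for all $(a_i)_d\in\Zp^d$,
\[
\#\{\n\in I_k\mid L(\uu_i,\n)\equiv a_i\bmod p^N\ (1\leqslant i\leqslant d)\}\leqslant C\,p^{-dN}\cdot\#I_k .
\]
Consequently, for every non-zero $P\in\mathbb{C}_p[X_1,\ldots,X_d]$, we have $P\big(L(\uu_1,\n),\ldots,L(\uu_d,\n)\big)\neq0$ for almost all indices $\n$.
\end{Theorem}

In particular, for $c=2$ and almost all $\n$, the series of cyclotomic multiple harmonic values in \cite{FJ} has a non-zero component at any prescribed odd prime. Both theorems are statistical: they do not decide the vanishing at a given index, and they leave the conjecture in depth one open (see also Remark \ref{remark}).

A typical index of weight $k$ has depth close to $k/2$, so the analyticity of $L_{p,r}$ for a fixed $r$ does not apply. Instead we write the values of all depths as matrix coefficients of a single profinite group of operators, on which a random index performs a random walk. This walk equidistributes, as in Kawada--It\^o \cite{KI}. The main point is to prove that the group is large. For this we use a limit modelled on the ordinary projector, and we distinguish dilates of a measure by the poles of their Fourier transforms, an idea which we take from Sinnott \cite{S}.

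The paper is organized as follows. In \S\ref{sec def} we define $L(\n)$ and count the admissible $c$. We construct the group in \S\ref{sec group}. The statements which express its size are proved in \S\ref{sec dense} for all admissible $c$ and in \S\ref{sec two} for $c=2$. The theorems are deduced in \S\ref{sec end}.

\section{Definitions}\label{sec def}

We recall the measures which define $L_{p,r}$, and we introduce the condition on $c$.

Throughout, $p$ is a prime, $c\geqslant2$ is an integer prime to $p$, and $\omega$ is the Teichm\"uller character. The letter $\xi$ runs over $\mu_c\setminus\{1\}$, where $\mu_c\subset\mathbb{C}_p$ is the group of $c$-th roots of unity. A \emph{measure} is a continuous linear form on a space of continuous functions. The Fourier transform of a measure $\sigma$ on $\Zp$ is the power series $\hat\sigma(T)=\int T^v\,d\sigma(v)$ in $T-1$. With $\theta=T\frac{d}{dT}$, the transform of $v\cdot\sigma$ is $\theta\hat\sigma$, and $\hat\sigma(\exp Z)=\sum_{e\geqslant0}\frac{Z^e}{e!}\int v^e\,d\sigma$.

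The measure $\m_\xi$ is given by $\m_\xi(a+p^j\Zp)=\xi^a/(1-\xi^{p^j})$ for $0\leqslant a<p^j$. Its Fourier transform is $1/(1-\xi T)$, and the definition shows that
\begin{equation}\label{eq scaling}
\int_{a+p^j\Zp}f(x)\,d\m_\xi(x)=\xi^a\int_{\Zp}f(a+p^jv)\,d\m_{\xi^{p^j}}(v)\qquad(0\leqslant a<p^j).
\end{equation}
The measure $\mc=\sum_\xi\m_\xi$ takes values in $\Zp$. Its Fourier transform is $\frac1{T-1}-\frac c{T^c-1}$, so its moments of order $0$ and $1$ are $\frac{c-1}2$ and $\frac{1-c^2}{12}$.

\begin{Definition}[\cite{FKMT}, Definition 1.16]\label{def L}
Put $y_i=x_1+\cdots+x_i$, and let $(\Zp^r)'$ be the set of $(x_i)_r\in\Zp^r$ for which all the $y_i$ are units. With $\langle y\rangle=y/\omega(y)$, one sets, for $(s_i)_r\in\Zp^r$ and $(k_i)_r\in\mathbb{Z}^r$,
\[
L_{p,r}\big((s_i)_r;(\omega^{k_i})_r;(1)_r;c\big):=\int_{(\Zp^r)'}\prod_{i=1}^r\langle y_i\rangle^{-s_i}\omega^{k_i}(y_i)\prod_{i=1}^rd\mc(x_i).
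\]
Thus $L(\n)$ is the integral of $y_1^{-n_1}\cdots y_r^{-n_r}$.
\end{Definition}

\begin{Definition}\label{def adm}
We call $c$ \emph{admissible} if $\Delta:=\det\big(\mc(t'-t+p\Zp)\big)_{1\leqslant t,t'\leqslant p-1}$ is a $p$-adic unit.
\end{Definition}

\begin{Proposition}\label{prop adm}
For $p=2$, $c$ is admissible if and only if $c\equiv3\bmod4$. For odd $p$, admissibility depends only on $c$ modulo $p^2$, and $c=2$ is admissible. For $p\geqslant5$, exactly $2p-3$ invertible classes modulo $p^2$ are not admissible.
\end{Proposition}

\begin{proof}
By induction on $b$ we have $\sum_\xi\xi^{-b}/(1-\xi)=\frac{c-1}2-b$ for $0\leqslant b<c$. Hence
\begin{equation}\label{eq level p}
\mc(a+p\Zp)=\frac{c-1}2-\Big\lfloor\frac{ca'}p\Big\rfloor,\qquad\text{where }0\leqslant a'<p,\quad ca'\equiv a\bmod p .
\end{equation}
For $p=2$ this gives $\Delta=\frac{c-1}2$.

Let $p$ be odd. In the local ring $\Lambda=\mathbb{F}_p[T]/(T^p-1)$, put $R_c=\sum_a\mc(a+p\Zp)T^a$ and $E=\sum_aaT^a$. The element $R_c$ is the image of the Fourier transform of $\mc$. By \eqref{eq level p}, $R_{c+pe}=R_c-\frac ecE$, so $R_c$ depends only on $c$ modulo $p^2$. Modulo $p$, $\Delta$ is a principal minor of size $p-1$ of the multiplication by $R_c$ on $\Lambda$. If $c\not\equiv1\bmod p$, then $R_c$ is a unit, and Cramer's rule gives $\Delta\equiv R_c(1)^p\,[R_c^{-1}]_0$, where $[\ ]_0$ denotes the coefficient of $T^0$. Since $R_2^{-1}=1+T$, the value $c=2$ is admissible.

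Let $p\geqslant5$. We have $(T-1)^2E=0$, so $E\in(T-1)^{p-2}\Lambda$. Thus $E^2=0$, and the multiplication by $E$ has rank at most $2$. By \eqref{eq level p}, $R_{1+pe}=-eE$, so the $p$ classes congruent to $1$ modulo $p$ are not admissible. For $c\not\equiv1\bmod p$, the identity $[FE]_0=-(\theta F)(1)$ gives
\[
[R_{c+pe}^{-1}]_0=[R_c^{-1}]_0+\frac ec[R_c^{-2}E]_0=[R_c^{-1}]_0-\frac{4(c+1)}{3c(c-1)^2}\,e .
\]
So each of the $p-3$ classes $c\not\equiv0,\pm1\bmod p$ has exactly one non-admissible lift modulo $p^2$. Finally $R_{p^2-1}=-1$ by \eqref{eq level p}, so all the lifts of $-1$ are admissible.
\end{proof}

We will use two classical theorems. By Strassman's theorem, a non-zero power series over $\Qp$ whose coefficients tend to $0$ has finitely many zeros in $\Zp$. By Kaplansky's theorem \cite{K}, if $Y$ is a compact space, a subalgebra of $C(Y,\Qp)$ which contains the constants and separates points is dense.

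\section{A profinite group attached to $L_{p,r}$}\label{sec group}

We express all the values $L(\n)$ by means of two operators, and we study the group which they generate.

Let $X=\Zp^\times$, and let $\cC=C(X,\Qp)$ with the supremum norm $\|\ \|_\infty$. Let $\one\in\cC$ be the constant function $1$. For $f\in\cC$, let $\tilde f$ be its extension by zero to $\Zp$, and put
\[
(Df)(y)=y^{-1}f(y),\qquad(Mf)(y)=\int_{\Zp}\tilde f(y+x)\,d\mc(x),\qquad\lambda(f)=\int_Xf\,d\mc .
\]
The measure $\lambda$ is non-zero, because $\mc(c+p^j\Zp)=\frac{c-1}2$ when $p^j>c$. For a measure $\nu$ on $X$ and an operator $g$ on $\cC$, we write $\nu g$ for $\nu\circ g$. Integrating successively in $x_r,\ldots,x_1$, we get
\begin{equation}\label{eq word}
L(\n)=\lambda(g_\n\one),\qquad g_\n:=D^{n_1}MD^{n_2}M\cdots MD^{n_r}.
\end{equation}
When $\n$ runs over $I_k$, the word $g_\n$ runs exactly once over the words $Dg_1\cdots g_{k-1}$ with $g_i\in\{D,MD\}$.

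We identify $f\in\cC$ with the vector $(f_t)_{1\leqslant t\leqslant p-1}$ of functions $f_t(z)=f(t+z)$ on $p\Zp$. Let $\tau$ be the translation $(\tau f)(y)=f(y+p)$. The ring $\Zp[[\tau-1]]$ acts on $C(p\Zp,\Qp)$ by operators of norm at most $1$: the series $\hat\sigma(\tau)$ sends $f$ to $\int f(z+pv)\,d\sigma(v)$. By \eqref{eq scaling}, the operator $M$ is given by the matrix $\MM(\tau)=(\beta_{t'-t}(\tau))_{t,t'}$, where
\begin{equation}\label{eq matrix}
\beta_a(T)=\sum_\xi\frac{\xi^a}{1-\xi^pT}\quad(0\leqslant a<p),\qquad\beta_a(T)=T\beta_{a+p}(T)\quad(-p<a<0).
\end{equation}
We have $\det\MM(1)=\Delta$. \emph{From now on, $c$ is admissible.} Then $\MM(\tau)$ belongs to $\mathrm{GL}_{p-1}(\Zp[[\tau-1]])$, so $M$ is an isometric automorphism of $\cC$. The same is true of $D$.

Put $\rho=p^{-1/2}$. Let $\cA\subset\cC$ be the space of those $f$ for which $f_t(z)=\sum_{i\geqslant0}f_{t,i}z^i$ with $|f_{t,i}|_p\,\rho^i\to0$. It is a Banach space for the norm $\|f\|=\max_{t,i}|f_{t,i}|_p\,\rho^i$. It is dense in $\cC$, and $\|f\|_\infty\leqslant\|f\|$. We also write $\|\ \|$ for the operator norm on $\End(\cA)$. The multiplication by $z$ and the operator $\tau-1$ both have norm at most $\rho$. Hence $D$ and $M$ are also isometric automorphisms of $\cA$.

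\begin{Definition}
Let $G$ be the closure in $\End(\cA)$ of the group generated by $D$ and $M$, and let $H$ be the smallest closed normal subgroup of $G$ which contains $M$. We put
\[
G_N=\{g\in G\mid\|g-1\|\leqslant p^{-N}\},\qquad H_2=H\cap G_2 .
\]
\end{Definition}

\begin{Lemma}\label{lem group}
The group $G$ is profinite, and the $G_N$ are open normal subgroups. Each $g\in G$ extends to an isometric automorphism of $\cC$.
\end{Lemma}

\begin{proof}
The operators $D^{\pm1}$ and $M^{\pm1}$ lie in the closed ring generated by $z$, $\tau-1$ and the constant matrices over $\Zp$. The constant matrices commute with $z$ and $\tau-1$, and a word of length at least $2N$ in $z$ and $\tau-1$ has norm at most $p^{-N}$. So this ring is finite modulo its elements of norm at most $p^{-N}$. This proves the first assertion. Since $\|\ \|_\infty\leqslant\|\ \|$, the equality $\|gf\|_\infty=\|f\|_\infty$ for $f\in\cA$ passes from the group generated by $D$ and $M$ to its closure. The second assertion follows from the density of $\cA$ in $\cC$.
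\end{proof}

The subgroup $H_2$ is open in $H$ and normal in $G$. For $\gamma\in H_2$ and $s\in\Zp$ we have
\begin{equation}\label{eq exp}
\gamma^s=\sum_{i\geqslant0}\frac{(\log\gamma)^i}{i!}\,s^i ,
\end{equation}
where the coefficients have norm at most $1$ and tend to $0$. We write $\vol$ or $dh$ for the real Haar measure of total mass $1$ on $H$.

\begin{Proposition}\label{prop equi}
For every locally constant function $\Phi:G\to\mathbb{R}$, we have
\[
\lim_{k\to\infty}\Big(\frac1{\#I_k}\sum_{\n\in I_k}\Phi(g_\n)-\int_H\Phi(D^kh)\,dh\Big)=0 .
\]
\end{Proposition}

\begin{proof}
We may replace $G$ by a finite quotient. Then $G/H$ is cyclic, generated by $D$; let $l$ be its order. Consider the Markov chain on $G$ which multiplies on the right by $D$ or by $MD$, each with probability $\frac12$. It is irreducible, and the uniform distribution is stationary. Let $l'$ be its period.

A word in the two letters $D$ and $MD$ which represents $1$ has length divisible by $l$, so $l\mid l'$. Two words which represent the same element have the same length modulo $l'$. Thus the length defines a surjective homomorphism $G\to\mathbb{Z}/l'\mathbb{Z}$. It kills $M=(MD)D^{-1}$, so $l'\mid l$. Hence the cyclic classes of the chain are the cosets of $H$. By the convergence theorem for finite irreducible Markov chains, the difference between the distribution of $Dg_1\cdots g_{k-1}$ and the uniform distribution on $D^kH$ tends to $0$.
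\end{proof}

\section{Density of the span of an orbit}\label{sec dense}

This section is devoted to the following proposition, on which Theorem \ref{thm1} rests.

\begin{Proposition}\label{prop dense}
The functions $(\gamma-1)\one$ with $\gamma\in H_2$ span a dense subspace of $\cC$.
\end{Proposition}

We first examine the diagonal entries of the powers of $\MM$.

\begin{Lemma}\label{lem F}
For $q\geqslant1$ and $1\leqslant t\leqslant p-1$, let $F_t\in\mathbb{Q}(T)$ be the $(t,t)$ entry of $\MM(T)^q$. Its poles lie in $\mu_c\setminus\{1\}$, and
\[
F_t(0)=(c-1)^q,\qquad F_t(\infty)=0 .
\]
Moreover $F_t'(0)\neq0$ if $q$ is large enough.
\end{Lemma}

\begin{proof}
By \eqref{eq matrix}, $\MM(T)$ is regular on $\mathbb{P}^1$ outside $\mu_c\setminus\{1\}$. The matrix $\MM(0)$ is upper triangular with diagonal entries $c-1$, and $\MM(\infty)$ is strictly lower triangular. This gives the first assertions.

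Put $w(x)=\sum_\xi\xi^x$, which equals $c-1$ if $c\mid x$ and $-1$ otherwise. At $T=0$ we have $\beta_a(T)=\sum w(a+pi)T^i$, summed over the integers $i$ with $a+pi\geqslant0$. Hence $F_t'(0)$ is the sum of $\prod_{i=1}^qw(y_i-y_{i-1})$ over the sequences $t=y_0\leqslant\cdots\leqslant y_q=t+p$ of integers prime to $p$. Grouping these by the number $l$ of strict inequalities, we get
\[
F_t'(0)=(c-1)^q\sum_{l=1}^{p-1}\binom ql(c-1)^{-l}s_{t,l},
\]
where $s_{t,l}$ is the same sum over the strictly increasing sequences with $l$ steps. The only such sequence with $p-1$ steps consists of all the integers prime to $p$ between $t$ and $t+p$. So $s_{t,p-1}=w(1)^{p-2}w(2)\neq0$, and $(c-1)^{-q}F_t'(0)$ is a non-zero polynomial in $q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop dense}]
Let $W$ be the closed span in question. It is stable under $H_2$, since $\gamma'(\gamma-1)=(\gamma'\gamma-1)-(\gamma'-1)$. We fix $q$ such that $M^q\in H_2$ and $F_t'(0)\neq0$ for all $t$. Let $\sigma_t$ be the measure on $\Zp$ with Fourier transform $F_t$. For a point $y\in X$, the letter $t$ denotes its residue modulo $p$.

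\emph{Step 1: operators which preserve $W$.} We can write $(M^qf)(y)=\int f(y+x)\,d\kappa_t(x)$, where $\kappa_t$ is a $\Zp$-valued measure on $\{x\in\Zp\mid t+x\in X\}$. For $\varphi\in\cC$, put
\[
(K_\varphi f)(y)=\int\varphi\Big(\frac{y+x}y\Big)f(y+x)\,d\kappa_t(x).
\]
We have $\|K_\varphi f\|_\infty\leqslant\|\varphi\|_\infty\|f\|_\infty$. If $\varphi(u)=u^i$, then $K_\varphi=D^iM^qD^{-i}\in H_2$. Since the polynomials are dense in $\cC$, we obtain, for all $\varphi\in\cC$,
\begin{equation}\label{eq K}
K_\varphi W\subset W,\qquad K_\varphi\one-\varphi(1)\one\in W .
\end{equation}
For $j,e\geqslant0$, define $\varphi_{j,e}$ by $\varphi_{j,e}(1+p^{j+1}v)=v^e$ for $v\in\Zp$, and by $0$ outside $1+p^{j+1}\Zp$. Only the diagonal of $\MM^q$ contributes to $K_{\varphi_{j,e}}$, and
\begin{equation}\label{eq Kje}
(K_{\varphi_{j,e}}f)(y)=y^{-e}\int_{p^j\Zp}(p^{-j}v)^ef(y+pv)\,d\sigma_t(v).
\end{equation}

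\emph{Step 2: multiplication operators.} The function $\theta^i\frac1{1-\xi T}$ has a pole of order $i+1$ at $\xi^{-1}$ and no other pole. It vanishes at $\infty$, and also at $0$ if $i\geqslant1$. So Lemma \ref{lem F} gives polynomials $P_{t,\xi}$ over $\mathbb{Q}(\mu_c)$ such that
\[
\sigma_t=\sum_\xi P_{t,\xi}(v)\,\m_\xi,\qquad\sum_\xi P_{t,\xi}(0)=(c-1)^q .
\]
If $p^j\equiv1\bmod c$, then \eqref{eq scaling} turns the right-hand side of \eqref{eq Kje} into
\[
y^{-e}\sum_\xi\int_{\Zp}v^ef(y+p^{j+1}v)P_{t,\xi}(p^jv)\,d\m_\xi(v).
\]
When $j\to\infty$ through such values, this converges uniformly in $y$ to $h_e(y)f(y)$, where
\[
h_e(y)=y^{-e}\sum_\xi P_{t,\xi}(0)\int_{\Zp}v^e\,d\m_\xi(v).
\]
Taking $f=\one$ shows that $h_e\in\cC$. By \eqref{eq K}, $W$ is stable under multiplication by each $h_e$.

\emph{Step 3: the fibres of $\pi:=(h_e)_{e\geqslant0}$.} We have
\[
\sum_{e\geqslant0}h_e(y)\frac{Z^e}{e!}=E_t\big(\exp(Z/y)\big),\qquad E_t(T):=\sum_\xi\frac{P_{t,\xi}(0)}{1-\xi T}.
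\]
Since $E_t(0)=(c-1)^q$ and $E_t(\infty)=0$, the function $E_t$ has at least one pole. Suppose that $\pi(y)=\pi(y')$, and let $t'$ be the residue of $y'$. After embedding the finitely generated field $\mathbb{Q}(\mu_c,y,y')$ in $\mathbb{C}$, we get an identity of meromorphic functions
\[
E_t\big(\exp(Z/y)\big)=E_{t'}\big(\exp(Z/y')\big).
\]
At any pole $Z$, both $Z/y$ and $Z/y'$ are logarithms of elements of $\mu_c\setminus\{1\}$. Hence $y'/y\in\mathbb{Q}$. Let $Z/y$ tend to $+\infty$ along the real axis. The left side tends to $0$, whereas the right side would tend to $(c-1)^q$ if $y'/y$ were negative. So $y'/y$ is a positive rational number. If moreover $t=t'$, a comparison of the poles of least modulus gives $y=y'$. Thus a fibre of $\pi$ has at most $p-1$ points, and their ratios are positive rational numbers.

\emph{Step 4: restriction to a fibre.} Let $\{y_1,\ldots,y_l\}$ be a fibre, with residues $t_1,\ldots,t_l$. We claim that the restriction map $W\to\Qp^l$ is onto. Otherwise there is a non-zero $(b_i)\in\Qp^l$ with $\sum_ib_if(y_i)=0$ for all $f\in W$. For $e\geqslant1$ we have $\varphi_{0,e}(1)=0$. So by \eqref{eq K} and \eqref{eq Kje}, $W$ contains the function $y\mapsto y^{-e}\int v^e\,d\sigma_t$. It follows that the power series $\sum_ib_iF_{t_i}(\exp(Z/y_i))$ is constant.

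By Step 3, the numbers $1/y_i$ are proportional to distinct positive integers $d_i$. Hence the rational function $\sum_ib_iF_{t_i}(T^{d_i})$ is constant. Choose $i$ with $b_i\neq0$ and $d_i$ minimal. The coefficient of $T^{d_i}$ in the expansion of this function at $0$ is $b_iF_{t_i}'(0)\neq0$, a contradiction.

\emph{Step 5: gluing.} The space $Y=\pi(X)$ is compact, Hausdorff and totally disconnected. By Step 2 and Kaplansky's theorem, $W$ is a module over $C(Y,\Qp)$. Let $f\in\cC$ and $\varepsilon>0$. For each $\eta\in Y$, Step 4 gives $f_\eta\in W$ which equals $f$ on $\pi^{-1}(\eta)$. The image under $\pi$ of the compact set $\{|f-f_\eta|_p\geqslant\varepsilon\}$ does not contain $\eta$. So $|f-f_\eta|_p<\varepsilon$ above an open and closed neighbourhood of $\eta$. Finitely many of these neighbourhoods cover $Y$, and we shrink them to a partition into open and closed sets, with characteristic functions $\chi_\eta$. Then $\sum_\eta(\chi_\eta\circ\pi)f_\eta$ lies in $W$ and is within $\varepsilon$ of $f$. Hence $W=\cC$.
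\end{proof}

\section{Computations in the case $c=2$}\label{sec two}

In this section $p$ is odd and $c=2$. We prove an infinitesimal version of Proposition \ref{prop dense} and a statement of linear independence, both needed for Theorem \ref{thm2}.

Define an operator $S$ by
\[
(Sf)(y)=f(y+1)\ \text{ if }y\not\equiv-1\bmod p,\qquad(Sf)(y)=-f(y+2)\ \text{ if }y\equiv-1\bmod p .
\]
In other words $(Sf)_t=f_{t+1}$ for $t\leqslant p-2$, and $(Sf)_{p-1}=-\tau f_1$. The characteristic polynomial of this matrix is $x^{p-1}+\tau$. With $\xi=-1$, formula \eqref{eq matrix} reads $\MM(\tau)=(1+\tau)^{-1}\sum_{i=0}^{p-2}(-S)^i$. Therefore
\begin{equation}\label{eq S}
S^{p-1}=-\tau,\qquad M^{-1}=1+S,\qquad\det(1+S)=1+\tau .
\end{equation}

\begin{Proposition}\label{prop Lie}
Let $\nu$ be a measure on $X$ such that $\nu\big((\log\gamma)\one\big)=0$ for all $\gamma\in H_2$. Then $\nu=0$.
\end{Proposition}

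\begin{proof}
Let $\mathfrak{h}\subset\End(\cA)$ be the closed $\Qp$-span of the $\log\gamma$ with $\gamma\in H_2$. Then $\nu(B\one)=0$ for all $B\in\mathfrak{h}$. The space $\mathfrak{h}$ is stable under conjugation by $G$. Differentiating $\gamma^sB\gamma^{-s}$ at $s=0$, we see that it is a Lie algebra.

Choose $q\geqslant1$ with $M^q\in H_2$, and put $B_0=\log\big((1+S)^q\big)\in\mathfrak{h}$. By \eqref{eq S}, $B_0=\sum_{i=0}^{p-2}b_iS^i$, where the $b_i$ lie in the commutative Banach algebra generated by $\tau$. The matrices $S,\ldots,S^{p-2}$ have zero diagonal. So the diagonal part of $B_0$ is the scalar matrix $b_0$, and
\[
(p-1)b_0=\tr B_0=\log\det\big((1+S)^q\big)=q\,a(\tau),\qquad a(T):=\log_p2+\log\frac{1+T}2 .
\]
The multiplication $\Omega$ by $\omega(y)$ is the limit of $D^{-p^j}$, so it lies in $G$. The diagonal part of $B_0$ equals $\frac1{p-1}\sum_{i=0}^{p-2}\Omega^iB_0\Omega^{-i}$. Hence $a(\tau)\in\mathfrak{h}$.

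Let $b$ be a power series in $T-1$ which converges on the open unit disc. From $\tau y=(y+p)\tau$ we get $b(\tau)y-yb(\tau)=p(\theta b)(\tau)$. So the map $B\mapsto DBD^{-1}-B$, which preserves $\mathfrak{h}$, sends $y^{-e}b(\tau)$ to $p\,y^{-e-1}(\theta b)(\tau)$. By induction,
\[
A_e:=y^{-e}(\theta^ea)(\tau)\in\mathfrak{h}\qquad(e\geqslant0).
\]
We have $A_e\one=\alpha_ey^{-e}$ with $\alpha_e=(\theta^ea)(1)$. For even $e\geqslant2$, $\alpha_e$ is $(2^e-1)/e$ times the $e$-th Bernoulli number, so it is non-zero. Hence $\nu(y^{-e})=0$ for these $e$. By Kaplansky's theorem, $\nu$ kills all even continuous functions.

For even $e\geqslant2$, the measure $\nu$ also kills $[A_0,A_e]\one=\alpha_e\big(\log\frac{1+\tau}2\big)(y^{-e})$. On $\cA$ we have $\log\tau=p\frac d{dy}$, and therefore
\[
\log\frac{1+\tau}2=\frac p2\,\frac d{dy}+\frac12\log\Big(1+\frac{\tau-2+\tau^{-1}}4\Big).
\]
The last operator preserves even functions. Hence $\nu(y^{-e-1})=0$. Thus $\nu$ kills $y^{-2}\Qp[y^{-1}]$, which is dense in $\cC$.
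\end{proof}

For an index $\uu=(u_1,\ldots,u_s)$, put $\nu_\uu=\lambda D^{u_1}M\cdots D^{u_s}M$, and put $\nu_\emptyset=\lambda$. These are $\Zp$-valued measures on $X$, and \eqref{eq word} gives
\begin{equation}\label{eq prefix}
L(\uu,\n)=\nu_\uu(g_\n\one).
\end{equation}
The next proof is the difference analogue of a known argument for the linear independence of iterated integrals (cf.\ \cite{DDMS}).

\begin{Lemma}\label{lem indep}
The measures $\nu_\uu$ are linearly independent over $\Qp$.
\end{Lemma}

\begin{proof}
Put $\Sigma=-S$, so that $M^{-1}=1-\Sigma$ and $\Sigma^{p-1}=-\tau$. The Fourier transform of $\tilde\m_2$ is $1/(1+T)$, so $\lambda(f)+(Mf)(1)=\tilde f(0)=0$. Writing $\delta_1$ for the Dirac measure at $1$, we deduce
\begin{equation}\label{eq rec}
\nu_\emptyset(1-\Sigma)=-\delta_1,\qquad\nu_{(\uu,e)}(1-\Sigma)=\nu_\uu\,y^{-e}.
\end{equation}
Let $\mathcal{P}$ be the ring of functions on $X$ which, on each residue class, are given by a rational function with no pole in that class. For $P\in\mathcal{P}$ we have $P(y)\Sigma=\Sigma P(y^-)$, where $y^-=y-2$ if $y\equiv1\bmod p$, and $y^-=y-1$ otherwise. Let $\mathcal{F}_s$ be the $\mathcal{P}$-module generated by the Dirac measures and the $\nu_\uu$ of depth less than $s$. By \eqref{eq rec}, it is stable under $\Sigma$, and $\nu_\uu\Sigma\equiv\nu_\uu\bmod\mathcal{F}_s$ when $\uu$ has depth $s$. Let $\ww=(\uu,e)$ have depth $s\geqslant1$. We multiply \eqref{eq rec} on the right by $1+\Sigma+\cdots+\Sigma^{p-2}$ and restrict to the class $U=-1+p\Zp$. We obtain, on $U$,
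\begin{equation}\label{eq rec2}
-\nu_\ww\tau\equiv\nu_\ww-\nu_\uu\sum_{i=0}^{p-2}(y-i)^{-e}\mod\mathcal{F}_{s-1}.
\end{equation}

The measures on $U$ form a $\Qp[y]$-module; let $V$ be its tensor product with $\Qp(y)$. The Dirac measures vanish in $V$. The image of $\nu_\emptyset$ does not: a measure killed by a non-zero polynomial vanishes on some ball, whereas $\tilde\m_2$ gives mass $\pm\frac12$ to every ball. The map $\Theta:\nu\mapsto-\nu\tau$ extends to $V$ by $\Theta(\nu P(y))=\Theta(\nu)P(y-p)$, and it fixes $\nu_\emptyset$.

We show by induction on $s$ that the $\nu_\ww$ of depth at most $s$ are linearly independent in $V$ over $\Qp(y)$. The case $s=0$ has been seen. Let $s\geqslant1$, and suppose that there is a non-trivial relation $\sum_\ww\nu_\ww P_\ww=0$. It involves terms of depth $s$. We choose it with as few of them as possible, and we normalize it so that $P_{(\uu,e_0)}=1$ for one index $(\uu,e_0)$ of depth $s$.

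Applying $\Theta-1$ and using \eqref{eq rec2}, we get a relation with fewer terms of depth $s$, so all its coefficients vanish. In depth $s$ this says that $P_\ww(y-p)=P_\ww(y)$, so these $P_\ww$ are constants. The coefficient of $\nu_\uu$ then gives
\[
P_\uu(y-p)-P_\uu(y)=\sum_eP_{(\uu,e)}\sum_{i=0}^{p-2}(y-i)^{-e}.
\]
In the partial fraction expansion of each side, add the coefficients of $(y-b)^{-e_0}$ over all $b\in p\mathbb{Z}$. The left side gives $0$ and the right side gives $1$, a contradiction.
\end{proof}

\section{End of the proofs of theorems \ref{thm1} and \ref{thm2}}\label{sec end}

By Proposition \ref{prop equi}, it remains to estimate volumes in the cosets of $H$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $g\in G$ and $a\in\Zp$. We first show that the closed set
\[
\mathcal{Z}=\{h\in H\mid\lambda(gh\one)=a\}
\]
has volume $0$. Let $\gamma\in H_2$. By \eqref{eq exp} and Strassman's theorem, for each $h\in H$ the set $\{s\in\Zp\mid h\gamma^s\in\mathcal{Z}\}$ is either finite or equal to $\Zp$. Let $\mathcal{Z}_\gamma\subset\mathcal{Z}$ be the closed set of those $h$ for which it equals $\Zp$. Let $ds$ be the real Haar measure of mass $1$ on $\Zp$. By the invariance of $dh$ and Fubini's theorem,
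\[
\vol(\mathcal{Z})=\int_{\Zp}\vol\{h\mid h\gamma^s\in\mathcal{Z}\}\,ds=\vol(\mathcal{Z}_\gamma).
\]
Suppose that $\vol(\mathcal{Z})>0$. Then some $h\in\mathcal{Z}$ lies in $\mathcal{Z}_\gamma$ for all $\gamma$ in a countable dense subset of $H_2$. Since $\mathcal{Z}$ is closed, it contains $hH_2$. So the measure $\lambda gh$ kills $(\gamma-1)\one$ for every $\gamma\in H_2$. By Proposition \ref{prop dense}, $\lambda gh=0$. By Lemma \ref{lem group}, this contradicts $\lambda\neq0$.

Now put $V_N(g,a)=\vol\{h\in H\mid\lambda(gh\one)\equiv a\bmod p^N\}$. The class of $\lambda(g\one)$ modulo $p^N$ depends only on $g$ modulo $G_N$, so $V_N$ is locally constant on the compact space $G\times\Zp$. By what precedes, $V_N$ decreases pointwise to $0$. By Dini's theorem there is an $N$ such that $V_N\leqslant\varepsilon/2$ everywhere. We conclude by \eqref{eq word} and Proposition \ref{prop equi}, applied to the characteristic functions of the finitely many sets $\{g\mid\lambda(g\one)\equiv a\bmod p^N\}$.
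\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the maximum norm $|\ |$ on $\Qp^d$. Define $\Psi:G\to\Zp^d$ by $\Psi(g)=(\nu_{\uu_i}(g\one))_{1\leqslant i\leqslant d}$. By \eqref{eq prefix} and Proposition \ref{prop equi}, the first assertion follows from a bound
\begin{equation}\label{eq goal}
\vol\{h\in H\mid\Psi(gh)\in\mathcal{B}\}\leqslant C'p^{-dN}
\end{equation}
for all $g\in G$, all $N$ and all balls $\mathcal{B}$ of radius $p^{-N}$.

Fix $g_0\in G$. The measures $\nu_{\uu_i}g_0$ are linearly independent by Lemma \ref{lem indep}. So Proposition \ref{prop Lie} gives $\gamma_1,\ldots,\gamma_d\in H_2$ such that the matrix
\[
J=\big(\nu_{\uu_i}(g_0(\log\gamma_j)\one)\big)_{i,j}
\]
is invertible. Choose $\kappa>0$ with $|Js|\geqslant\kappa|s|$ for all $s\in\Qp^d$, and then $l\geqslant1$ with $p^{-l}<\kappa$. For $s\in(p^l\Zp)^d$, the element $\gamma(s)=\gamma_1^{s_1}\cdots\gamma_d^{s_d}$ lies in $H\cap G_l$.

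Let $x\in g_0G_l$. By \eqref{eq exp}, $\Psi(x\gamma(s))$ is given by power series in $s$ with coefficients in $\Zp$, whose linear part is congruent to $J$ modulo $p^l$. So for $s,s'\in(p^l\Zp)^d$, the vector $\Psi(x\gamma(s))-\Psi(x\gamma(s'))$ differs from $J(s-s')$ by at most $p^{-l}|s-s'|$. Hence
\[
|\Psi(x\gamma(s))-\Psi(x\gamma(s'))|\geqslant\kappa|s-s'| .
\]
It follows that the $s$ with $\Psi(x\gamma(s))\in\mathcal{B}$ form a proportion at most $(p^{l-N}/\kappa)^d$ of $(p^l\Zp)^d$. Right multiplication by $\gamma(s)$ preserves both $dh$ and $g_0G_l$. Averaging over $s$, we get, for every $g\in G$,
\[
\vol\{h\in H\mid gh\in g_0G_l,\ \Psi(gh)\in\mathcal{B}\}\leqslant(p^l/\kappa)^d\,p^{-dN}.
\]
Here $l$ and $\kappa$ depend only on $g_0$. Finitely many of the open sets $g_0G_l$ cover $G$, which proves \eqref{eq goal}.

Finally, the zeros in $\Zp^d$ of a non-zero polynomial $P$ form a compact set of Haar measure $0$, by Fubini's theorem and induction on $d$. So they meet $o(p^{dN})$ classes modulo $p^N$ when $N\to\infty$. The last assertion follows from the first.
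\end{proof}

\begin{Example}
Let $p=3$ and $c=2$. Modulo $3$, the functions $g\one$ are constant on the two residue classes. On $\mathbb{F}_3^2$, the operators $D$ and $M$ act by
\[
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-1&1\\-1&-1\end{pmatrix}.
\]
The second matrix generates a normal subgroup of order $8$, which permutes the non-zero vectors simply transitively. The form $\lambda=(-\frac12,\frac12)$ kills two of these eight vectors. By Proposition \ref{prop equi}, the proportions of $\n\in I_k$ with $L(\n)\equiv0,1,2\bmod3$ tend to $\frac14,\frac38,\frac38$ respectively.
\end{Example}

\begin{Remark}\label{remark}
The inequality of Theorem \ref{thm1} needs some condition on $c$. If $c\equiv1\bmod p^2$, then $\MM(1)\equiv0\bmod p$ by \eqref{eq level p}. Hence $\|M\|\leqslant\rho$ and $|L(\n)|_p\leqslant p^{-(r-1)/2}$, so the values concentrate at $0$. We do not know whether almost all values are non-zero when $c$ is not admissible. Nor does our method apply to the $p$-adic multiple zeta values of \cite{F}: in the series which define them the summation variables are not restricted to units, and the analogue of $D$ is unbounded.
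\end{Remark}

\end{document}
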